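\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand\one{\mathbf{1}}
\newcommand\two{\mathbf{2}}
\newcommand\Ucal{\mathcal{U}}
\newcommand\Vcal{\mathcal{V}}
\newcommand\Abb{\mathbb{A}}
\newcommand\Nbb{\mathbb{N}}
\newcommand\Rbb{\mathbb{R}}
\newcommand\Zbb{\mathbb{Z}}
\newcommand\Tbb{\mathbb{T}}
\newcommand\op{\mspace{2.5mu}\widehat{\ }\mspace{2.5mu}}
\newcommand\zero{\mathtt{0}}
\newcommand\mdp{\operatorname{mid}}
\newcommand\sgn{\operatorname{sgn}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

\title[The nonassociative Hindman theorem]
{The exact extent of the\\ nonassociative Hindman theorem}
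\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moore proved a convex form of Hindman's Theorem for products of at most two factors in the free binary system.
We determine all sets of bracketings for which such a theorem holds.
In particular, Moore's theorem remains true when the balanced products of four factors are added, and it becomes false when any other bracketing is added.
This answers his question about products of three factors.
We also solve the corresponding problem for several simultaneous colorings.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{HEF}, Moore proposed an extension of Hindman's Theorem to nonassociative operations, related it to the amenability of Thompson's group $F$, and proved it for products of at most two factors.
The full conjecture was later refuted \cite{no_idem}.
In this article we determine exactly which part of it is true.

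Hindman's Theorem \cite{Hindman} states that for every finite coloring of $\Nbb$, some infinite set has all of its finite sums in one color.
To describe the nonassociative version, let $(\Tbb,\op)$ be the free binary system generated by $\one$.
We call its elements \emph{terms} and write $\two=\one\op\one$.
The \emph{size} $\#(t)$ of a term is the number of occurrences of $\one$ in it, and $\Tbb_n$ is the set of terms of size $n$.
Let $\Abb_n$ be the set of probability measures on $\Tbb_n$ and let $\Abb=\bigcup_n\Abb_n$.
A sequence $\mu_i\in\Abb_{n_i}$ $(i<\infty)$ is \emph{increasing} if $n_0<n_1<\ldots$.
Each $t\in\Tbb_m$ is a way of bracketing a product of $m$ factors, so it defines a map $(x_0,\ldots,x_{m-1})\mapsto t(x_0,\ldots,x_{m-1})$ from $\Tbb^m$ to $\Tbb$.
These maps are extended multilinearly to $\Abb$, and functions on $\Tbb$ are extended linearly.

Call $S\subseteq\Tbb$ a \emph{Hindman family} if for every $c:\Tbb\to[0,1]$ and $\epsilon>0$ there are an $r$ and an increasing sequence $\mu_i$ $(i<\infty)$ in $\Abb$ such that
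\begin{equation}\label{hindman}
|c(t(\mu_{i_0},\ldots,\mu_{i_{m-1}}))-r|<\epsilon
\quad\text{for all } t\in S\cap\Tbb_m \text{ and } i_0<\ldots<i_{m-1}.
\end{equation}
Here $m$ ranges over all positive integers.
In this language Moore's result reads as follows.

\begin{thm}\cite[Theorem 1.2]{HEF}\label{moore}
The set $\{\one,\two\}$ is a Hindman family.
\end{thm}

Conjecture 1.3 of \cite{HEF} asserted the same for $S=\Tbb$, subject to an admissibility condition on the indices which is immaterial when $S$ is finite.
Question 7.1 of \cite{HEF} asks about the set of terms of size at most $d$, in particular for $d=3$.
Moore's refutation of the conjecture in \cite{no_idem} uses terms of unbounded size.
The recent theorem of OpenAI that $F$ is nonamenable \cite{OpenAI} gives, by \cite[Theorem 4.3]{HEF}, a negative answer for some finite $d$.
The version of its proof given by Kim and Lodha \cite{KL} can be adapted to $d=4$.

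In spite of these counterexamples, Theorem \ref{moore} can be strengthened.

\begin{thm}\label{four}
For every $c:\Tbb\to[0,1]$ and $\epsilon>0$ there are an $r$ and an increasing sequence $\mu_i$ $(i<\infty)$ in $\Abb$ such that, whenever $i<j<k<l$, each of
\[
c(\mu_i),\qquad c(\mu_i\op\mu_j),\qquad c\big((\mu_i\op\mu_j)\op(\mu_k\op\mu_l)\big)
\]
is within $\epsilon$ of $r$.
\end{thm}

This is one case of a complete classification.
For terms $s$ and $t$, define
\[
st=s(t,\ldots,t).
\]
This product, which was studied by Blondel \cite{Blondel}, makes $\Tbb$ a monoid with identity $\one$.
Powers always refer to this monoid; for instance $\two^2=(\one\op\one)\op(\one\op\one)$.
Our main result is the following.

\begin{thm}\label{main}
A set $S\subseteq\Tbb$ is a Hindman family if and only if there are terms $t$ and $u$ such that
\[
S\subseteq\{t,tu\}\qquad\text{or}\qquad S\subseteq\{\one,u,u^2\}.
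\]
\end{thm}

Theorem \ref{four} is the case $S=\{\one,\two,\two^2\}$, and this is the only Hindman family which properly contains Moore's.
His question has a negative answer for every $d\geq3$.
Indeed, no two of the terms $\two$, $\one\op\two$, $\two\op\one$ form a Hindman family.
Every set excluded by Theorem \ref{main} has an excluded subset with at most three elements, so the theorem is unchanged if only admissible indices are considered.

Moore's proof of Theorem \ref{moore} handles finitely many colorings at once.
For this stronger property the answer is different.

\begin{thm}\label{vector}
Let $k\geq2$.
A set $S\subseteq\Tbb$ satisfies the definition of a Hindman family for all $c:\Tbb\to[0,1]^k$ if and only if $S\subseteq\{\one,t\}$ for some term $t$.
\end{thm}

Our counterexamples build on two earlier ideas.
The first, from \cite{no_idem}, is to let the size of a left factor control a test on the right factor.
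The second, from \cite{OpenAI} (see also \cite{Juschenko}, \cite{KL}), is to color trees recursively by averaging and then applying a Lipschitz map without approximate fixed points.
In those papers the map is the one given by Benyamini and Sternfeld \cite{BS} on the Hilbert ball.
We need much more control over the orbits, and so we construct a different map on a two dimensional space.

Section \ref{prelim} translates the problem into one about finitely additive measures.
The positive results are proved in Section \ref{positive}, by a connectedness argument.
Section \ref{rank} gives an elementary construction which rules out many pairs of terms; it already settles the case $d=3$.
The map just mentioned is constructed in Section \ref{cone}, and it is used in Sections \ref{noncomm} and \ref{powers} to rule out the remaining pairs and triples.
The proofs of Theorems \ref{main} and \ref{vector} are completed at the end of Section \ref{powers}.

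\section{Preliminaries}\label{prelim}

We view a term as a finite binary tree whose nodes are binary sequences.
Its \emph{height} is the greatest length of a node.
As in \cite{HEF}, $x/\sigma$ is the subterm of $x$ at the node $\sigma$.
We define this for all $\sigma$ by
\[
x/\emptyset=x,\qquad \one/\sigma=\one,\qquad
(x\op y)/\zero\sigma=x/\sigma,\qquad (x\op y)/\mathtt{1}\sigma=y/\sigma .
\]
Given terms $s$ and $t$, their common nodes form a term $e$, and
\begin{equation}\label{top}
s=e(s_0,\ldots,s_{n-1}),\qquad t=e(t_0,\ldots,t_{n-1}),
\end{equation}
where for each $i$ at least one of $s_i$ and $t_i$ is $\one$.
We call $s$ and $t$ \emph{comparable} if $t=su$ or $s=tu$ for some $u$.
If the pairs $(s_i,t_i)$ in (\ref{top}) are all equal, then $s$ and $t$ are comparable.

\begin{lem}\label{commute}
If $uv=vu$, then $u$ and $v$ are powers of a single term.
\end{lem}

\begin{proof}
An induction on size shows that $x\mapsto xv$ is injective.
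We may assume that $\#(u)\geq\#(v)>1$.
Write $u=e(u_0,\ldots)$ and $v=e(v_0,\ldots)$ as in (\ref{top}).
Then $u_iv=v_iu$ for each $i$.
Hence $\#(u_i)\geq\#(v_i)$, which forces $v_i=\one$ and $u_iv=u$.
So $e=v$, the $u_i$ are all equal to one term $w$, and $u=vw=wv$.
Now apply induction on $\#(u)+\#(v)$.
\end{proof}

A \emph{coloring} is a bounded function $c:\Tbb\to\Rbb$.
A \emph{mean} is a finitely additive probability measure $\mu$ defined on all subsets of $\Tbb$, regarded as an element of $\ell^\infty(\Tbb)^*$.
It is \emph{diffuse} if it vanishes on finite sets.
We write $c(\mu)=\int c\,d\mu$.
Products are defined by
\[
\int F\,d(\mu\otimes\nu)=\int\!\!\int F(x,y)\,d\nu(y)\,d\mu(x).
\]
The operation $\otimes$ is associative, but the order of integration matters.
We will use two immediate properties of $\mu_0\otimes\ldots\otimes\mu_{m-1}$.
Its marginal on an increasing list of coordinates is the product of the corresponding factors.
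Also, functions of distinct coordinates which take finitely many values are independent in the ordinary sense.

For $t\in\Tbb_m$, the mean $t(\mu_0,\ldots,\mu_{m-1})$ is the image of this product under $t$.
From the iterated integral one sees the following (compare \cite[Claim 4.2]{HEF}):
\begin{itemize}
\item[$(*)$] $t(\mu_0,\ldots,\mu_{m-1})$ is weak* continuous in $\mu_k$ if $\mu_0,\ldots,\mu_{k-1}$ have finite support.
\end{itemize}
We write $\mu\op\nu=\two(\mu,\nu)$ and $t\mu=t(\mu,\ldots,\mu)$.
Then $(st)\mu=s(t\mu)$, and the map $\mu\mapsto t\mu$ is $\#(t)$-Lipschitz in norm and preserves diffuseness.
Let $\mu/\sigma$ be the image of $\mu$ under $x\mapsto x/\sigma$.
If $\sigma$ is a node of $t$, then $(t\mu)/\sigma=(t/\sigma)\mu$.
If $\sigma$ and $\tau$ are incompatible nodes of $t$ with $\sigma$ to the left of $\tau$, then
\begin{equation}\label{marginal}
x\mapsto(x/\sigma,x/\tau)\quad\text{maps}\quad t\mu\quad\text{to}\quad (t/\sigma)\mu\otimes(t/\tau)\mu .
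\end{equation}

Fix an idempotent ultrafilter $\Ucal$ on $(\Nbb,+)$.
Let $\Abb_\Ucal$ consist of the means $\mu$ such that each weak* neighborhood of $\mu$ meets $\Abb_n$ for $\Ucal$-almost all $n$.
By \cite[\S3, Lemma 3.1]{HEF}, $\Abb_\Ucal$ is nonempty, convex, weak* compact, and closed under $\op$.
The first part of the next lemma is the recursion used in \cite[\S\S3--4]{HEF}.

\begin{lem}\label{transfer}
Let $S\subseteq\Tbb$ be finite, let $c:\Tbb\to\Rbb^k$ be bounded, and let $r\in\Rbb^k$.
\begin{enumerate}
\item If $\mu\in\Abb_\Ucal$ and $|c(t\mu)-r|<\epsilon$ for all $t\in S$, then some increasing sequence satisfies (\ref{hindman}).
\item If some increasing sequence satisfies (\ref{hindman}), then there is a diffuse mean $\mu$ with $|c(t\mu)-r|\leq\epsilon$ for all $t\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $\delta>0$.
By $(*)$ we can choose an increasing sequence recursively so that
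\[
|c(t(\mu_{i_0},\ldots,\mu_{i_{j-1}},\mu_n,\mu,\ldots,\mu))-c(t(\mu_{i_0},\ldots,\mu_{i_{j-1}},\mu,\mu,\ldots,\mu))|<\delta
\]
whenever $t\in S$, $j<\#(t)$, and $i_0<\ldots<i_{j-1}<n$.
Indeed, these finitely many conditions on $\mu_n$ define a neighborhood of $\mu$.
Then $c(t(\mu_{i_0},\ldots,\mu_{i_{m-1}}))$ is within $m\delta$ of $c(t\mu)$, which suffices if $\delta$ is small.

For (2), let $\mu$ be the weak* limit of the $\mu_i$ along a nonprincipal ultrafilter $\Vcal$.
It is diffuse, and $(*)$ gives
$c(t\mu)=\lim_{i_0\to\Vcal}\ldots\lim_{i_{m-1}\to\Vcal}c(t(\mu_{i_0},\ldots,\mu_{i_{m-1}}))$.
\end{proof}

Call a finite $S\subseteq\Tbb$ \emph{separated} if there are a coloring $c$ and an $\epsilon>0$ such that
\[
\max_{s,t\in S}|c(s\mu)-c(t\mu)|\geq\epsilon\qquad\text{for every diffuse mean }\mu .
\]
By Lemma \ref{transfer}(2) and rescaling, a Hindman family has no separated subset.
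If $S$ is separated, then so is $\{ts:s\in S\}$ for any term $t$: use the coloring $x\mapsto c(x/\sigma)$, where $\sigma$ is a leaf of $t$.

\section{A partition theorem for the terms $\one$, $u$, and $u^2$}\label{positive}

Moore obtains Theorem \ref{moore} by applying Brouwer's theorem to a finite dimensional model of the map $\mu\mapsto\mu\op\mu$.
Such a model does not keep track of the second iterate.
We use the following proposition instead.

\begin{prop}\label{three}
Let $C$ be a nonempty bounded convex subset of a normed space, let $f:C\to C$ be Lipschitz, and let $c:C\to\Rbb$ be affine and Lipschitz.
For every $\epsilon>0$ there is an $x\in C$ with
\[
|c(f(x))-c(x)|<\epsilon\qquad\text{and}\qquad|c(f^2(x))-c(f(x))|<\epsilon .
\]
\end{prop}

\begin{proof}
We may assume that $c$ is nonconstant, with infimum $0$ and supremum $1$.
Pick $z$ with $c(z)=1/2$.
As $s\to0$, the maps $(1-s)f+sz$ and their second iterates converge uniformly to $f$ and $f^2$.
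We may therefore also assume that $c\circ f$ takes values in $[\alpha,1-\alpha]$ for some $\alpha>0$.
Then $h=c\circ f-c$ is positive on $B_0=\{c<\alpha\}$ and negative on $B_1=\{c>1-\alpha\}$.
Both of these sets are nonempty and convex.

All topological notions below are relative to $C$.
Let $U$ be the component of $\{h>0\}$ containing $B_0$, and let $V$ be the component of $C\setminus\overline U$ containing $B_1$.
Since $C$ is locally connected, $U$ and $V$ are open and
\[
W:=\partial V\subseteq\partial U\subseteq\{h=0\}.
\]
Since $C$ is connected, $W$ is nonempty.

\begin{claim}
$W$ is connected.
\end{claim}

\begin{proof}
This is the classical unicoherence argument.
The set $\overline V$ is connected.
So is $C\setminus V$, since it is the union of $\overline U$ with components of $C\setminus\overline U$, each of which has a boundary point in $\overline U$.
These two closed sets cover $C$ and intersect in $W$.
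If $W$ is disconnected, there is a continuous $\phi:C\to[0,1]$ with $\phi(W)=\{0,1\}$.
The function equal to $e^{i\pi\phi}$ on $\overline V$ and to $e^{-i\pi\phi}$ on $C\setminus V$ is continuous.
As $C$ is convex, it has the form $e^{i\pi\theta}$ with $\theta:C\to\Rbb$ continuous.
Then $\theta-\phi$ is constant on $\overline V$ and $\theta+\phi$ is constant on $C\setminus V$.
So $\phi$ is constant on $W$, a contradiction.
\end{proof}

Suppose that the proposition fails.
Then $|h|\geq\epsilon$ on $f(W)$, so $f(W)$ is at positive distance from $W$.
Being connected, $f(W)$ is either contained in $V$ or disjoint from $V$.

In the first case let $m=\inf c(W)\geq\alpha$.
The convex set $\{c<m\}$ contains $B_0$ and misses $W$, so it misses $V$.
Fix $b\in B_0$ and $0<s<1$.
For $x\in W$ we have $c(f(x))=c(x)$.
Hence, if $c(x)$ is close enough to $m$, the point $(1-s)f(x)+sb$ lies in $\{c<m\}$.
The segment from $f(x)\in V$ to this point meets $W$ and has length at most $s\operatorname{diam}C$.
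For small $s$ this is a contradiction.
In the second case argue in the same way with $b\in B_1$ and the convex set $\{c>\sup c(W)\}$, which is contained in $V$.
\end{proof}

\begin{prop}\label{sufficient}
For all terms $t$ and $u$, the sets $\{\one,u,u^2\}$ and $\{t,tu\}$ are Hindman families.
The set $\{\one,t\}$ is a Hindman family for colorings with values in $[0,1]^k$.
\end{prop}

\begin{proof}
In each case we verify the hypothesis of Lemma \ref{transfer}(1).
For $\{\one,u,u^2\}$, apply Proposition \ref{three} to $C=\Abb_\Ucal$, with the norm topology, and $f(\mu)=u\mu$.

For $\{t,tu\}$, consider the norm continuous function $h(\mu)=c(tu\mu)-c(t\mu)$ on $\Abb_\Ucal$.
If $|h|\geq\epsilon$ everywhere, then $h$ has constant sign.
Then $c(tu^n\mu)$ is unbounded in $n$, which is absurd.

The last assertion is essentially \cite[Proposition 3.2]{HEF}.
The set $K=c(\Abb_\Ucal)\subseteq\Rbb^k$ is compact and convex.
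A finite partition of unity gives a norm continuous map $z\mapsto\nu_z$ from $K$ to $\Abb_\Ucal$ with $|c(\nu_z)-z|<\epsilon$.
By Brouwer's theorem, $c(t\nu_z)=z$ for some $z\in K$.
Take $\mu=\nu_z$ and $r=z$.
\end{proof}

\section{Separating terms by a rank function}\label{rank}

The remainder of the paper is devoted to counterexamples.
We begin with the following one, which includes the pair $\{\two,\one\op\two\}$.

\begin{prop}\label{rankprop}
Let $u$ and $v$ be terms with $u\ne\one$.
Then $\{v\op\one,\one\op u\}$ is separated.
If $v\neq u$, then $\{\two,v\op u\}$ is separated.
\end{prop}

Let $N$ bound the heights of $u$ and $v$.
Define $\rho$ and $\rho^*$ on $\Tbb$ recursively by $\rho(\one)=0$, $\rho^*(x)=\max_{j\leq N}\rho(x/\zero^j)$, and
\[
\rho(x\op y)=
\begin{cases}
1+\max(\rho(x),\rho(y))&\text{if }\rho^*(y)\leq\#(x),\\
0&\text{otherwise.}
\end{cases}
\]
Taking products raises finite ranks, while the second clause removes mass from infinity.
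To measure the two effects, set
\[
q(\mu)=\lim_n\mu(\rho>n),\qquad q^*(\mu)=\lim_n\mu(\rho^*>n),\qquad
P(\mu)=\sum_{j\geq0}2^{-j}q(\mu/\zero^j),
\]
\[
A(\mu,\nu)=\int\!\!\int\sgn(\rho(y)-\rho(x))\,d\nu(y)\,d\mu(x).
\]
Note that $q\leq q^*\leq2^NP$.

\begin{lem}\label{ranklem}
Let $\mu$ be a mean and let $t$ be a term.
\begin{enumerate}
\item $q(t\mu)\leq q(\mu)$ and $q(u\mu)\leq q(\mu)-q(\mu)^2$.
\item $P(\mu)-P(u\mu)\geq2^{-N-1}q^*(\mu)-2q(\mu)$.
\item $|A(\mu,\mu)|\leq2q(\mu)$.
\item If $\mu$ is diffuse and $t\neq\one$ has height at most $N$, then both $A(\mu,t\mu)$ and $-A(t\mu,\mu)$ are at least $\frac13-2(\#(t)+1)q^*(\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\rho(x\op y)>n$, then either $\rho(x)\geq n$ and $\rho^*(y)\leq\#(x)$, or else $n\leq\rho(y)\leq\#(x)$.
Hence, for any means $\xi$ and $\nu$,
\[
(\xi\op\nu)(\rho>n)\leq\xi(\rho\geq n)(1-q^*(\nu))+\nu(\rho\geq n)-q(\nu),
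\]
and so $q(\xi\op\nu)\leq q(\xi)(1-q^*(\nu))$.
By induction $q(t\mu)\leq q(\mu)$.
Let $\zero^l$ be the leftmost leaf of $u$ and write $u/\zero^{l-1}=\one\op u'$.
Since $(u'\mu)/\zero^j=\mu$ for some $j\leq N$, we have $q^*(u'\mu)\geq q(\mu)$.
Thus
\[
q(u\mu)\leq q(\mu\op(u'\mu))\leq q(\mu)(1-q(\mu)),
\]
which proves (1).
The terms with $j<l$ contribute at most $2q(\mu)$ to $P(u\mu)$, and the others contribute $2^{-l}P(\mu)$.
This proves (2).
In the integral defining $A(\mu,\mu)$, the set where both ranks are at most $n$ contributes $0$ by symmetry.
This proves (3).

For (4), let $m=\#(t)$, fix $n$, and let $(x_0,\ldots,x_m)$ have distribution $\mu^{\otimes(m+1)}$.
Outside a set of measure at most $(m+1)\mu(\rho^*>n)$, we have $\rho^*(x_i)\leq n$ and $\#(x_i)\geq n+N$ for all $i$.
In this event, induction shows that a subterm of $t$ of height $j$ produces an element with $\rho^*\leq n+j$.
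So the second clause in the definition of $\rho$ is never used in forming $t(x_1,\ldots,x_m)$, and this element has rank greater than both $\rho(x_1)$ and $\rho(x_2)$.
By symmetry, the event $n\geq\rho(x_0)>\max(\rho(x_1),\rho(x_2))$ has measure at most $1/3$.
Therefore $\rho(t(x_1,\ldots,x_m))>\rho(x_0)$ on a set of measure at least $\frac23-(m+1)\mu(\rho^*>n)$.
Letting $n\to\infty$ gives the bound for $A(\mu,t\mu)$.
For the other bound, compare $t(x_0,\ldots,x_{m-1})$ with $x_m$ in the same way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rankprop}]
Call a function $F(\mu,\nu)$ \emph{realizable} if there is a coloring $c$ with $F(\mu,\nu)=c(\mu\op\nu)$ for all diffuse $\mu$ and $\nu$.
Clearly $A(\mu/\sigma,\nu/\sigma)$ is realizable.
So is $q(\nu/\sigma)$, by the characteristic function of $\{x\op y:\rho(y/\sigma)>\#(x)\}$.
Hence $P(\nu)$ is realizable as well.

Both pairs have the form $\{s\op\one,t\op u\}$.
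We first find a realizable $F$ and a constant $C>0$ such that
\[
F(t\mu,u\mu)-F(s\mu,\mu)\geq\tfrac13-Cq^*(\mu)
\]
for all diffuse $\mu$.
For the first pair, $F=A$ works by parts (3) and (4) of Lemma \ref{ranklem}.
For the second, choose a common node $\sigma$ of $u$ and $v$ which is a leaf of exactly one of them.
Put
\[
F(\mu,\nu)=\pm A(\mu/\sigma,\nu/\sigma)-2q(\nu/\sigma),
\]
with the plus sign if and only if $\sigma$ is a leaf of $v$.
Then $F(\mu,\mu)\leq0$ by (3), and $F(v\mu,u\mu)\geq\frac13-Cq^*(\mu)$ by (1) and (4).

Now let $M=2^{N+1}C$ and let $c$ realize $F(\mu,\nu)-MP(\nu)-6M^2q(\nu)$.
By (1) and (2),
\[
c((t\op u)\mu)-c((s\op\one)\mu)\geq\tfrac13-2Mq(\mu)+6M^2q(\mu)^2\geq\tfrac16 .\qedhere
\]
\end{proof}

\section{An almost nonexpansive map with markers}\label{cone}

Consider the Euclidean cone over the half line.
Its points are pairs $(r,\theta)$ with $r,\theta\geq0$, and
\[
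d^2((r,\theta),(r',\theta'))=r^2+r'^2-2rr'\cos\min(|\theta-\theta'|,\pi).
\]
The points with $r=0$ are identified to a single \emph{apex}, to which we assign $\theta=0$.
This cone is a CAT(0) space \cite[II.3.14]{BH}.
So is its convex subset $Y=\{r\leq6\}$, which has diameter $12$.
Write $(1-s)x\oplus sy$ for the point of the geodesic from $x$ to $y$ at distance $s\,d(x,y)$ from $x$, and $\mdp(x,y)$ for the midpoint.
We will use the following standard inequalities in CAT(0) spaces (see \cite[II.1--2]{BH}):
\begin{gather}
d((1-s)x\oplus sy,(1-s)x'\oplus sy')\leq(1-s)d(x,x')+s\,d(y,y'),\label{convex}\\
d^2(z,(1-s)x\oplus sy)\leq(1-s)d^2(z,x)+s\,d^2(z,y)-s(1-s)d^2(x,y).\label{CN}
\end{gather}

The next lemma provides a Lipschitz version of the markers of topological dynamics (see \cite[\S7]{Gutman}).
The construction is in the spirit of the path following maps of \cite{BS} and \cite{HPV}.

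\begin{lem}\label{marker}
For every $N\geq1$ and $L>1$ there are an $L$-Lipschitz map $g:Y\to Y$, a Lipschitz function $\psi:Y\to[0,1]$, and an integer $K$ such that for all $y\in Y$:
\begin{enumerate}
\item $\psi(y)\psi(g^jy)=0$ for $1\leq j\leq N$;
\item $\psi(g^jy)=1$ for some $0\leq j<K$.
\end{enumerate}
Moreover $\inf_yd(y,gy)>0$.
\end{lem}

\begin{proof}
Let $\eta>0$ be small in terms of $N$ and $L$.
We define $g$ as the composition of three maps.

The first sends $y$ to $(1-s)y\oplus s(1,0)$, where $s=\eta/(1+2\eta)$, and then multiplies the radius by $1+2\eta$.
By (\ref{convex}) it is $(1+\eta)$-Lipschitz.
On the flat half disc $\theta\leq\pi$ it is $z\mapsto(1+\eta)z+\eta$, where $z=re^{i\theta}$.
For $\theta\geq\pi$, with $r'=(1+\eta)r-\eta$, it sends $(r,\theta)$ to $(r',\theta)$ if $r'>0$ and to $(-r',0)$ otherwise.
In particular it never increases $\theta$.

The second map is the nearest point retraction $(r,\theta)\mapsto(\min(r,6),\theta)$ onto $Y$, which is $1$-Lipschitz.

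The third is $(r,\theta)\mapsto(r,\max(0,\theta+\eta\omega(r)))$.
Here $\omega=-1$ on $[0,3]$, $\omega=1$ on $[5,6]$, and $\omega$ is linear on $[3,5]$.
If $\omega$ were constant this map would be $1$-Lipschitz, and replacing $\omega(r)$ by $\omega(r')$ moves an image by at most $6\eta|r-r'|$.
So it is $(1+6\eta)$-Lipschitz.
Thus $g$ is $L$-Lipschitz if $\eta$ is small.

Let $E_0=\{\frac12\leq r\leq2,\ \theta\geq6\}$ and $E_1=\{r=6,\ \theta\geq6\}$.
The map $g$ changes $\theta$ by exactly $-\eta$ on $E_0$ and by exactly $\eta$ on $E_1$, and $g(E_1)\subseteq E_1$.
We claim that every point outside $E_0$ reaches $E_1$ in a bounded number of steps.
\begin{itemize}
\item Suppose $r\geq2$.
Then $r$ increases by at least $\eta$ per step until it equals $6$, where it stays.
From then on $\theta$ increases by at least $\eta-\arcsin(\eta/6)\geq\eta/2$ per step.
\item Suppose $r<2$ and $\theta\leq6$.
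As long as $r<2$, the angle decreases by at least $\eta$ per step until it is $0$, and then $r$ increases by at least $\eta$ per step.
This leads to the first case.
\item Suppose $r<\frac12$ and $\theta>6$.
As long as $\theta>6$, the radius decreases by at least $\eta/2$ per step.
This leads to the second case.
\end{itemize}
Hence, within a bounded time, every orbit spends $2N+3$ consecutive steps in $E_0$ or $2N+3$ consecutive steps in $E_1$.

Let $\chi:Y\to[0,1]$ be Lipschitz, equal to $1$ on $E_0\cup E_1$, and zero unless $\theta\geq5$ and $r\in[\frac14,\frac52]\cup[\frac{11}2,6]$.
Let $\phi:\Rbb\to[0,1]$ be Lipschitz, equal to $1$ within distance $\frac14$ of $(N+\frac32)\Zbb$, and zero at distance at least $\frac13$ from that set.
Two points at which $\phi$ is positive never differ by one of $1,\ldots,N$.
On the other hand, every real $s$ is within $\frac14$ of $\frac12\Zbb$, and $2N+3$ is odd, so $\phi(s+j)=1$ for some $0\leq j<2N+3$.

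Put $\psi(r,\theta)=\chi(r,\theta)\phi(\theta/\eta)$.
This is Lipschitz because $\chi$ vanishes near the apex, and we have just verified (2).
Each step changes $r$ by at most $7\eta$.
So if $\eta$ is small and $\chi(y)>0$, then the next $N$ steps either all change $\theta$ by $-\eta$ or all change it by $\eta$.
This gives (1).
Finally, for each $y$ there is a $j<K$ with $\psi(g^jy)-\psi(g^jgy)=1$.
Since the functions $\psi\circ g^j$ are Lipschitz, $d(y,gy)$ is bounded below.
\end{proof}

We also need to know how fast taking midpoints concentrates a mean.
For Hilbert space, the first of the following estimates appears in \cite{KL}.
The better constant in the second will be needed in Lemma \ref{sequences}.

\begin{lem}\label{moments}
Let $p:\Tbb\to Y$ be any function and let $\mu$ be a mean.
For $(x_0,\ldots,x_3)\in\Tbb^4$ put $y_i=p(x_i)$ and $D=d(\mdp(y_0,y_1),\mdp(y_2,y_3))$.
Then, with respect to $\mu^{\otimes4}$,
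\[
\int D^2\leq\frac12\int d^2(y_0,y_1)\qquad\text{and}\qquad\int D^4\leq\frac13\int d^4(y_0,y_1).
\]
\end{lem}

\begin{proof}
Let $A_{ij}=d^2(y_i,y_j)$.
Applying (\ref{CN}) to each midpoint in turn gives
\[
0\leq4D^2\leq Q:=A_{02}+A_{03}+A_{12}+A_{13}-A_{01}-A_{23}.
\]
The integrals $\alpha=\int A_{ij}$ and $\gamma=\int A_{ij}^2$ do not depend on $i\neq j$.
This proves the first estimate.

We next show that for some $\beta\geq\alpha^2$ and all distinct $i,j,k,l$,
\begin{equation}\label{fubini}
\int A_{ij}A_{kl}=\alpha^2\qquad\text{and}\qquad\int A_{ij}A_{ik}=\beta .
\end{equation}
Suppose that $d^2$ is replaced by a symmetric \emph{step kernel}, that is, a function which depends only on the cells of a finite partition of $Y$ containing its two arguments.
Then (\ref{fubini}) follows from independence and the Cauchy--Schwarz inequality.
So it suffices to approximate $d^2$ in $L^1(\nu\otimes\nu)$ by uniformly bounded symmetric step kernels, where $\nu$ is the image of $\mu$ under $p$.

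Let $B_n$ be the kernel equal to $d^2$ if $\theta,\theta'\leq n$ and to $(r+r')^2$ otherwise.
As $\{\theta\leq n\}$ is compact, $B_n$ is a uniform limit of symmetric step kernels.
For a fixed first argument, $B_n$ differs from $d^2$ only when $\theta'$ lies in a certain subinterval of $(n-\pi,\infty)$ of length at most $2\pi$.
Since $\sum_j\nu(j\leq\theta<j+1)\leq1$, the measure of such a set tends to $0$ uniformly as $n\to\infty$.
This proves (\ref{fubini}).

Expanding, we find $0\leq\int QA_{01}=4\beta-\gamma-\alpha^2$ and $\int Q^2=6\gamma+6\alpha^2-8\beta$.
Hence
\[
\frac{16}3\gamma-\int Q^2=\frac23(4\beta-\gamma-\alpha^2)+\frac{16}3(\beta-\alpha^2)\geq0 .
\]
Since $16D^4\leq Q^2$, the second estimate follows.
\end{proof}

\section{Incomparable terms and noncommuting terms}\label{noncomm}

By Lemma \ref{marker}, we can fix a $2$-Lipschitz map $f:Y\to Y$ and a $\delta>0$ such that $d(y,fy)\geq\delta$ for all $y$.
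For $0<\eta<\frac12$, define a binary operation on $Y$ by
\[
y\star y'=(1-\eta)m\oplus\eta f(m),\qquad\text{where } m=\mdp(y,y').
\]
By (\ref{convex}), this is a $(1+\eta)$-Lipschitz function of $m$.
Terms can now be evaluated in $(Y,\star)$, and we write $ty=t(y,\ldots,y)$.
Let $p:(\Tbb,\op)\to(Y,\star)$ be the homomorphism sending $\one$ to the apex, and put
\begin{align*}
V(\mu)&=\int\!\!\int d^2(p(x),p(x'))\,d\mu(x')\,d\mu(x),\\
J(\nu,\mu)&=\int\!\!\int d^2(p(x),f(p(x')))\,d\mu(x')\,d\nu(x).
\end{align*}
The kernel of $J$ is the one used in the imitation games of McLennan and Tourky \cite{MT}.

\begin{lem}\label{drift}
Let $u\neq\one$.
If $\eta$ is small enough, then for all means $\mu$:
\begin{enumerate}
\item $V(u\mu)\leq(1-2^{-\#(u)})V(\mu)$;
\item $J(u\mu,\mu)\leq J(\mu,\mu)-\eta\delta^2/4$;
\item $\inf_{y\in Y}d(y,uy)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h$ be the height of $u$ and let $n=\#(u)>h$.
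By (\ref{convex}) and Lemma \ref{moments},
\[
V(\mu\op\nu)\leq(1+\eta)^2\frac{V(\mu)+V(\nu)}2\qquad\text{and}\qquad V(\mu\op\mu)\leq(1+\eta)^2\frac{V(\mu)}2 .
\]
Induction on $h$ gives $V(u\mu)\leq(1+\eta)^{2h}(1-2^{-h})V(\mu)$, and (1) follows.

For $y,y',z\in Y$ and $m=\mdp(y,y')$, two applications of (\ref{CN}) give
\[
d^2(fz,y\star y')\leq\frac{d^2(fz,y)+d^2(fz,y')}2-\frac{d^2(y,y')}4+4\eta\,d^2(z,m)-\frac{\eta\delta^2}2 .
\]
Apply this at each internal node $\sigma$ in the evaluation of $u(y_0,\ldots,y_{n-1})$, multiply by $2^{-|\sigma|}$, and add.
Every midpoint which occurs is within $\max_id(z,y_i)+12h\eta$ of $z$.
Let $\sigma_i$ be the leaves of $u$, and let $\sigma_j,\sigma_{j+1}$ be siblings of length $h$.
We obtain
\begin{multline*}
d^2(fz,u(y_0,\ldots,y_{n-1}))\leq\sum_i2^{-|\sigma_i|}d^2(fz,y_i)-2^{-h-1}d^2(y_j,y_{j+1})\\
+C\eta\Big(\eta^2+\sum_id^2(z,y_i)\Big)-\frac{\eta\delta^2}2,
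\end{multline*}
where $C$ depends only on $u$.
Put $y_i=p(x_i)$ and $z=p(x_n)$, and integrate with respect to $\mu^{\otimes(n+1)}$.
Since $\sum_i2^{-|\sigma_i|}=1$, the result is
\[
J(u\mu,\mu)\leq J(\mu,\mu)-(2^{-h-1}-Cn\eta)V(\mu)+C\eta^3-\eta\delta^2/2 .
\]
This gives (2) for small $\eta$.
Taking $y_i=z=y$ instead gives $d^2(fy,uy)\leq d^2(fy,y)-\eta\delta^2/4$, which implies (3).
\end{proof}

\begin{prop}\label{pairs}
If $s$ and $t$ are not comparable, then $\{s,t\}$ is separated.
\end{prop}

\begin{proof}
In the notation of (\ref{top}), there are $i<j$ with $(s_i,t_i)\neq(s_j,t_j)$.
By (\ref{marginal}) it suffices to show that $\{s_i\op s_j,t_i\op t_j\}$ is separated.
If $s_j=t_j=\one$, this set is $\{\two,u\op\one\}$ for some $u\neq\one$.
By Lemma \ref{drift}(2), it is separated by the coloring $x\op x'\mapsto d^2(p(x),f(p(x')))$.
Otherwise we may assume that $s_j=\one$ and $t_j=u\neq\one$.
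If $t_i=\one$, the set is $\{s_i\op\one,\one\op u\}$.
If $s_i=\one$, it is $\{\two,t_i\op u\}$, and $t_i\neq u$.
Both cases are covered by Proposition \ref{rankprop}.
\end{proof}

\begin{prop}\label{triples}
If $uv\neq vu$, then $\{\one,u,uv\}$ is separated.
\end{prop}

\begin{proof}
Note that $u,v\neq\one$.
Fix $\eta$ so that Lemma \ref{drift} applies to all terms other than $\one$ of size at most $\#(uv)^2$.
Below, $C$ denotes constants which do not depend on the mean $\mu$.
For a term $s$, define a coloring $D_s$ by
\[
D_s(s(x_0,\ldots,x_{n-1}))=\min\Big(1,\max_{i,j}d^2(p(x_i),p(x_j))\Big),
\]
with $D_s(x)=1$ if $x$ is not of this form.

\begin{claim}
There is a $\delta'>0$ such that $D_{uv}+D_{vu}\geq\delta'$ on $\Tbb$.
\end{claim}

\begin{proof}
The terms $uv$ and $vu$ are distinct and have the same size.
So some leaf $\sigma$ of $vu$ is an internal node of $uv$, and some leaf $\tau$ of $uv$ is an internal node of $vu$.
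Let $a=(uv)/\sigma$ and $b=(vu)/\tau$.
Suppose that $D_{uv}(x)+D_{vu}(x)\leq\epsilon^2<1$, and put $y=p(x/\tau)$ and $z=p(x/\sigma)$.
Then $z$ is the value of $a$ at points within $\epsilon$ of $y$, and $y$ is the value of $b$ at points within $\epsilon$ of $z$.
Hence $d(y,(ba)y)\leq C\epsilon$.
Now Lemma \ref{drift}(3) bounds $\epsilon$ from below.
\end{proof}

Let $\alpha=2^{-\#(v)-2}$ and $U(\mu)=\sum_{j\geq0}\alpha^jV(\mu/\zero^j)$.
Let $\zero^l$ be the leftmost leaf of $v$.
Treating the terms with $j=0$, $0<j<l$, and $j\geq l$ separately, and using Lemma \ref{drift}(1), we get
\[
U(v\mu)\leq(1-4\alpha)V(\mu)+2\alpha V(\mu)+\alpha U(\mu)\leq(1-\alpha)U(\mu).
\]
We also have
\begin{equation}\label{Dbounds}
D_{uv}(uv\mu)\leq CU(\mu)\qquad\text{and}\qquad D_{vu}(v\mu)\leq C\big(U(\mu)+D_{uv}(\mu)\big).
\end{equation}
The first of these is clear.
The second follows by integrating the inequality
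\[
D_{vu}(v(x_0,x_1,\ldots))\leq C\Big(\sum_iD_{uv}(x_i)+\sum_{i<j}d^2(p(x_i/\sigma),p(x_j/\sigma))\Big),
\]
where $\sigma$ is now the leftmost leaf of $u$.
This inequality is trivial if some $D_{uv}(x_i)$ equals $1$.
Otherwise, for each leaf $\tau$ of $u$, both $p(x_i/\tau)$ and $p(x_i/\sigma)$ are values of $v$ at points from one set of diameter $D_{uv}(x_i)^{1/2}$.
So they are within $CD_{uv}(x_i)^{1/2}$ of each other, and the inequality follows from the triangle inequality.

By (\ref{marginal}), applied to two leaves of $u$, there is a coloring $c_0\geq0$ with $c_0(u\mu)=U(\mu)$ for all $\mu$.
For $M,M'>0$ define
\[
c(x)=D_{vu}(x/\sigma)+MD_{uv}(x)+M'c_0(x).
\]
With $C$ as in (\ref{Dbounds}), we have
\begin{align*}
c(\mu)&\geq MD_{uv}(\mu),\\
c(u\mu)&\geq D_{vu}(\mu)+M'U(\mu),\\
c(uv\mu)&\leq CD_{uv}(\mu)+\big(C+MC+(1-\alpha)M'\big)U(\mu).
\end{align*}
Let $\lambda=\alpha/2$.
Choose $M$ with $\lambda M\geq C+1$, and then $M'$ with $\lambda M'\geq C+MC$.
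For every $\mu$,
\[
\lambda c(\mu)+(1-\lambda)c(u\mu)-c(uv\mu)\geq D_{uv}(\mu)+(1-\lambda)D_{vu}(\mu)\geq\delta'/2 .\qedhere
\]
\end{proof}

\section{Powers of a single term}\label{powers}

So far, each set has been separated by a single linear inequality.
This is impossible for powers of one term $e$, as one sees by averaging along the sequence $e^n\mu$.
The inequality must depend on $\mu$, and we use the markers to select it.

Fix $e\neq\one$ and let $\sigma$ and $\tau$ be its first two leaves.
Put $\kappa=0.335$ and fix $L>1$ with $L^4/3\leq\kappa$.
Let $g$, $\psi$, and $K$ be given by Lemma \ref{marker}, for a value of $N$ which will be specified in each proof.
In this section $p:\Tbb\to Y$ sends $\one$ to the apex and satisfies
\[
p(x)=g\big(\mdp(p(x/\sigma),p(x/\tau))\big)\qquad(x\neq\one).
\]
Let $W(\mu)=\int\!\!\int d^4(p(x),p(x'))\,d\mu(x')\,d\mu(x)$.
By (\ref{marginal}) and Lemma \ref{moments},
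\begin{equation}\label{decay}
W(e\mu)\leq\kappa W(\mu).
\end{equation}
If $W(\mu)<\delta^4$, then $\int\!\!\int d(p(x),p(x'))\,d\mu(x')\,d\mu(x)<\delta$.
So there is a $y\in Y$ with $\int d(p(x),y)\,d\mu(x)<\delta$.
By (\ref{convex}) and induction, this $y$ satisfies
\begin{equation}\label{shadow}
\int d(p(x),g^ny)\,d(e^n\mu)(x)\leq L^n\delta\qquad\text{for all }n\geq0 .
\end{equation}

\begin{prop}\label{shifted}
If $t\neq\one$, then $\{t,te,te^2\}$ is separated.
Moreover, there are colorings $c_0$ and $c_1$ such that
$\max_{j<2}\big(c_j(te\mu)-c_j(t\mu)\big)\geq\frac12$ for every mean $\mu$.
\end{prop}

\begin{proof}
Take $N=1$ and $\Phi=\sum_{j<K}(K-j)\,\psi\circ g^j$.
Then
\[
\Phi\circ g-\Phi=\sum_{j=1}^K\psi\circ g^j-K\psi ,
\]
which is at least $1$ wherever $\psi$ vanishes.
So for each $y$, one of $\Phi(gy)-\Phi(y)$ and $\Phi(g^2y)-\Phi(gy)$ is at least $1$.
Since $t$ has at least two leaves, for each $M>0$ there are colorings $c_0$ and $c_1$ with
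\[
c_j(t\mu)=(\Phi\circ g^j\circ p)(\mu)-MW(\mu)
\]
for all $\mu$.
Fix a sufficiently small $\delta>0$, independent of $M$.
If $W(\mu)<\delta^4$, then by (\ref{decay}) and (\ref{shadow}) either $c_0(te\mu)-c_0(t\mu)\geq\frac12$, or both
\[
c_0(te^2\mu)-c_0(te\mu)\geq\tfrac12\qquad\text{and}\qquad c_1(te\mu)-c_1(t\mu)\geq\tfrac12 .
\]
If $W(\mu)\geq\delta^4$, then $c_0(te\mu)-c_0(t\mu)\geq M(1-\kappa)\delta^4-2\|\Phi\|_\infty$.
This is at least $\frac12$ when $M$ is large.
\end{proof}

It remains to treat $\{\one,e^a,e^b\}$.
Here the last argument is unavailable, because $W(\mu)$ is not linear in $\mu$.
Indeed, by Proposition \ref{sufficient} no argument can succeed when $b=2a$.
Fix coprime integers $0<a<b$ with $(a,b)\neq(1,2)$.
For a real sequence $x=(x_n)$ and $\lambda\in\Rbb$, write
\[
\Delta_\lambda x(n)=x_{n+b}-x_{n+a}+\lambda(x_{n+a}-x_n).
\]
In the next lemma, the sequence $k$ will supply a linear substitute for $W$, and $G$ will supply a substitute for $\Phi$.

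\begin{lem}\label{sequences}
There are an interval $I=[-q,q']$ with $0<q<1/a$ and $0<q'<1$, a number $\gamma>0$, and real sequences $k$ and $G$ indexed by $\Zbb$, such that:
\begin{enumerate}
\item $k$ is summable, $k_n=0$ for $n\leq0$, and $\Delta_\lambda k(n)\leq0$ for all $n\geq1$ and $\lambda\in I$;
\item if $0\leq w_{i+1}\leq\kappa w_i$ for all $i\geq1$, then $\sum_{i=1}^bw_i\Delta_\lambda k(1-i)\leq-\gamma w_1$ for all $\lambda\in I$;
\item $G_n=0$ for $n\leq0$, $G_n=-1$ for all large $n$, and for each $n\in\Zbb$ there is a $\lambda\in I$ with $\Delta_\lambda G(n)\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m=b-a$.
Once $I$ has been chosen, we define a preliminary sequence by $G_n=0$ for $n\leq0$, $G_1=1$, and
\[
G_{n+m}=G_n-\max_{\lambda\in I}\lambda(G_n-G_{n-a})\qquad(n+m\geq2).
\]
It satisfies the last condition in (3).
Also $G_{n+m}\leq G_n$ unless $n+m=1$, so $G$ has a limit in $[-\infty,1]$ along each residue class modulo $m$.
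To obtain (3), it suffices to show that all these limits are negative.
For then $G_n\leq-\epsilon$ for some $\epsilon>0$ and all $n\geq n_1$, and we may redefine $G_n=-\epsilon$ for $n\geq n_1+m$.
The inequalities affected by this change hold with $\lambda=0$.
Dividing by $\epsilon$ gives (3).

\emph{Case 1: $m\geq2$.}
Take $q=q'=2^{-a-4}$ and $k_n=2^{-n}$ for $n\geq1$.
For $n\geq1$ we have $\Delta_\lambda k(n)\leq2^{-n}(q-2^{-a-1})<0$, which is (1).
For (2), let $R_n=\sum_{i\geq1}w_ik_{n+1-i}$.
Then $R_0=0$, and for $n\geq1$,
\[
R_{n+1}=\tfrac12R_n+\tfrac12w_{n+1}\leq(\tfrac12+\kappa)R_n\leq\tfrac9{10}R_n .
\]
The sum in (2) equals $R_b-(1-\lambda)R_a$, which is at most $-R_a/20\leq-2^{-a}w_1/20$.

The recursion for $G$ is $G_{n+m}=G_n-q|G_n-G_{n-a}|$.
Since $1+a\not\equiv1\pmod m$, we have $G_{1+a}\leq0$, and so $G_{1+a+m}\leq-q$.
Thus the limit along the class of $1+a$ is negative.
By the recursion, the limit along the class of $n$ is either $-\infty$ or equal to the limit along the class of $n-a$.
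As $a$ generates $\Zbb/m\Zbb$, all the limits are negative.

\emph{Case 2: $m=1$, and hence $a\geq2$.}
Take $q=1/(a+\frac{17}{10})$ and $q'=\frac13$.
Put
\[
k_1=\ldots=k_{a-1}=1,\qquad k_a=\tfrac{27}{10},\qquad k_n=q(k_{n-1}+\ldots+k_{n-a})\quad(n>a).
\]
Then $k_{a+1}=1$, and $k$ decays geometrically because $aq<1$.
For $n\geq1$ we have $k_{n+a+1}-k_{n+a}=q(k_{n+a}-k_n)$.
By induction, $k_{n+a}$ is therefore the least of $k_1,\ldots,k_{n+a}$.
Hence $\Delta_\lambda k(n)=(q+\lambda)(k_{n+a}-k_n)\leq0$, which is (1).

For $i\geq1$ we have $\Delta_\lambda k(1-i)\leq k_{a+2-i}-\frac23k_{a+1-i}$.
The right side is $-\frac45$ for $i=1$, $\frac{61}{30}$ for $i=2$, $\frac13$ for $3\leq i\leq a$, and $1$ for $i=a+1$.
Since $\frac13\leq1-\kappa$, we have $\frac13\sum_{i=3}^a\kappa^{i-1}+\kappa^a\leq\kappa^2$.
So the sum in (2) is at most
\[
\big(-\tfrac45+\tfrac{61}{30}\kappa+\kappa^2\big)w_1\leq-0.006\,w_1 .
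\]

Finally, $G_n=(2/3)^{n-1}$ for $1\leq n\leq a+1$.
For $n>a$ we have $G_n\leq G_{n-a}$, and so $G_{n+1}=G_n+q(G_n-G_{n-a})$.
Hence $G_n-q(G_{n-1}+\ldots+G_{n-a})$ is constant for $n>a$.
Its value is
\[
(2/3)^a\Big(1-q\sum_{j=1}^a(3/2)^j\Big).
\]
This is negative, because $a\geq2$ gives $\sum_{j=1}^a(3/2)^j\geq a+\frac74>1/q$.
If the limit of $G$ is finite, this constant equals $(1-aq)\lim_nG_n$.
So the limit is negative.
\end{proof}

\begin{prop}\label{powerprop}
The set $\{\one,e^a,e^b\}$ is separated.
\end{prop}

\begin{proof}
Take $I$, $\gamma$, $k$, and $G$ from Lemma \ref{sequences}.
Choose $n_0$ with $G_n=-1$ for $n\geq n_0$, and let $N=n_0+b$.

\begin{claim}\label{phi}
There are a Lipschitz function $\Phi:Y\to\Rbb$ and an $\epsilon>0$ such that for each $y\in Y$ some $\lambda\in I$ satisfies
\[
\Phi(g^by)-\Phi(g^ay)+\lambda\big(\Phi(g^ay)-\Phi(y)\big)\geq2\epsilon .
\]
\end{claim}

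\begin{proof}
The sequence $G'_n=G_{n+1}-G_n$ vanishes unless $0\leq n<n_0$, and its sum is $-1$.
For a large multiple $R$ of $K$, let
\[
\beta=\frac1R\sum_{j<R}\psi\circ g^j\qquad\text{and}\qquad\zeta=\sum_{j=1}^{n_0}G'_{n_0-j}\,\psi\circ g^j .
\]
The coefficients in $\beta+\zeta$ add up to $0$, so it is a linear combination of the functions $\psi\circ g^{j+1}-\psi\circ g^j$.
Hence $\beta+\zeta=\Phi\circ g-\Phi$ for a Lipschitz function $\Phi$.
Note that $\beta\geq1/K$ and $|\beta\circ g-\beta|\leq1/R$.

Fix $y$.
For $0\leq n<b$ we have $\zeta(g^ny)=\sum_{l=0}^NG'_{n+n_0-l}\,\psi(g^ly)$.
At most one of the numbers $\psi(g^ly)$ in this sum is nonzero.
So there are $s\geq0$ and $n_1\in\Zbb$ such that $\zeta(g^ny)=sG'_{n+n_1}$ for all $0\leq n<b$.
Choose $\lambda\in I$ with $\Delta_\lambda G(n_1)\geq0$.
The expression in the claim equals
\[
s\Delta_\lambda G(n_1)+\sum_{a\leq n<b}\beta(g^ny)+\lambda\sum_{n<a}\beta(g^ny)\geq\frac{1-aq}K-\frac{b^2}R .
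\]
This lower bound is positive when $R$ is large.
\end{proof}

Let $\sigma^j$ denote the concatenation of $j$ copies of $\sigma$.
Define colorings
\[
Z(x)=d^4(p(x/\sigma),p(x/\tau)),\qquad H(x)=\sum_{j\geq1}k_jZ(x/\sigma^{j-1}),\qquad c=\Phi\circ p-MH,
\]
where $M>0$ will be chosen last.
Given a mean $\mu$, put $w_i=Z(e^i\mu)$ and $w_{-i}=Z(\mu/\sigma^i)$ for $i\geq0$.
These numbers are bounded and nonnegative, and
\[
H(e^n\mu)=\sum_{i\in\Zbb}w_ik_{n+1-i}\qquad(n\geq0).
\]
For $i\geq1$ we have $w_i=W(e^{i-1}\mu)$, so $w_{i+1}\leq\kappa w_i$ by (\ref{decay}).
Apply Lemma \ref{sequences}(1) to the terms with $i\leq0$ and Lemma \ref{sequences}(2) to the others.
For every $\lambda\in I$, this gives
\[
H(e^b\mu)-H(e^a\mu)+\lambda\big(H(e^a\mu)-H(\mu)\big)=\sum_{i\leq b}w_i\Delta_\lambda k(1-i)\leq-\gamma W(\mu).
\]

We now show that for each $\mu$ there is a $\lambda\in I$ with
\begin{equation}\label{final}
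c(e^b\mu)-c(e^a\mu)+\lambda\big(c(e^a\mu)-c(\mu)\big)\geq\epsilon .
\end{equation}
By (\ref{shadow}) there is a $\delta>0$, independent of $M$, with the following property: if $W(\mu)<\delta^4$, then some $y\in Y$ satisfies $|(\Phi\circ p)(e^n\mu)-\Phi(g^ny)|\leq\epsilon/4$ for all $n\leq b$.
In this case (\ref{final}) holds for the $\lambda$ which Claim \ref{phi} assigns to $y$.
If $W(\mu)\geq\delta^4$, then (\ref{final}) holds with $\lambda=0$, provided that $M\gamma\delta^4\geq2\|\Phi\|_\infty+\epsilon$.
Since $|\lambda|\leq1$, it follows from (\ref{final}) that two of $c(\mu)$, $c(e^a\mu)$, $c(e^b\mu)$ differ by at least $\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The listed sets are Hindman families by Proposition \ref{sufficient}.
Conversely, let $S$ be a Hindman family, so that no subset of $S$ is separated.
By Proposition \ref{pairs}, any two elements of $S$ are comparable.
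This finishes the proof if $|S|\leq2$.

Any three distinct elements of $S$, listed by size, have the form $t$, $tu$, $tuv$ with $u,v\neq\one$.
The set $\{\one,u,uv\}$ is not separated, since otherwise $\{t,tu,tuv\}$ would be.
By Proposition \ref{triples} and Lemma \ref{commute}, we have $u=e^a$ and $uv=e^b$ for some $e\neq\one$ and $0<a<b$.
Replacing $e$ by a power, we may assume that $a$ and $b$ are coprime.
Proposition \ref{powerprop} then gives $(a,b)=(1,2)$, and Proposition \ref{shifted} gives $t=\one$.
Thus every three element subset of $S$ has the form $\{\one,u,u^2\}$.
In particular every such subset contains $\one$, so $|S|\leq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vector}]
Sufficiency is part of Proposition \ref{sufficient}.
Suppose that $S$ contains two terms other than $\one$.
If they are incomparable, then $S$ fails for a single coloring by Proposition \ref{pairs}.
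Otherwise they are $t$ and $te$ with $t,e\neq\one$.
By Lemma \ref{transfer}(2), $S$ then fails for a rescaling of the pair $(c_0,c_1)$ from Proposition \ref{shifted}.
\end{proof}

\section{Concluding remarks}

Each coloring constructed above can be uniformly approximated by one with finitely many values.
So Theorem \ref{main} is unchanged if $c$ is required to have finite range.
Our proofs do not, however, reduce the number of values to two.

\begin{question}
Which sets of terms satisfy the definition of a Hindman family for all $c:\Tbb\to\{0,1\}$?
\end{question}

Proposition \ref{three} yields only approximate solutions.
Since $\mu\mapsto\mu\op\mu$ is not weak* continuous, compactness does not immediately turn them into exact ones.

\begin{question}
Does every coloring $c$ admit a $\mu\in\Abb_\Ucal$ with $c(\mu)=c(\two\mu)=c(\two^2\mu)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BS}
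Y.~Benyamini and Y.~Sternfeld,
\emph{Spheres in infinite-dimensional normed spaces are Lipschitz contractible},
Proc. Amer. Math. Soc. \textbf{88} (1983), 439--445.

\bibitem{Blondel}
V.~D. Blondel,
\emph{Structured numbers: properties of a hierarchy of operations on binary trees},
Acta Inform. \textbf{35} (1998), 1--15.

\bibitem{BH}
M.~R. Bridson and A.~Haefliger,
\emph{Metric spaces of non-positive curvature},
Springer, Berlin, 1999.

\bibitem{Gutman}
Y.~Gutman,
\emph{Mean dimension and Jaworski-type theorems},
arXiv:1208.5248.

\bibitem{Hindman}
N.~Hindman,
\emph{Finite sums from sequences within cells of a partition of $N$},
J. Combin. Theory Ser. A \textbf{17} (1974), 1--11.

\bibitem{HPV}
M.~D. Hirsch, C.~H. Papadimitriou, and S.~A. Vavasis,
\emph{Exponential lower bounds for finding Brouwer fixed points},
J. Complexity \textbf{5} (1989), 379--416.

\bibitem{Juschenko}
K.~Juschenko,
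\emph{A note on non-amenability of Thompson's group $F$},
arXiv:2612.04474.

\bibitem{KL}
S.~Kim and Y.~Lodha,
\emph{A note on the proof of nonamenability of $F$},
arXiv:2610.18360.

\bibitem{MT}
A.~McLennan and R.~Tourky,
\emph{From imitation games to Kakutani},
preprint, 2005.

\bibitem{HEF}
J.~T. Moore,
\emph{Hindman's Theorem, Ellis's Lemma, and Thompson's group $F$},
arXiv:1106.4735.

\bibitem{no_idem}
J.~T. Moore,
\emph{Idempotent means on free binary systems do not exist},
arXiv:1807.05469.

\bibitem{OpenAI}
OpenAI,
\emph{Thompson's group $F$ is nonamenable},
preprint, September 23, 2026, available at \texttt{github.com/openai/math}.

\end{thebibliography}

\end{document}
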